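\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{hidelinks}

\swapnumbers
\numberwithin{equation}{section}

\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty
  \let\@oddfoot\@empty\let\@evenfoot\@empty}
\makeatother

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sky}{\mathrm{sky}}
\DeclareMathOperator{\grad}{grad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{result}[thm]{Result}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}

\begin{frontmatter}

\title{One bump function separates refocusing from strong refocusing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
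We give an elementary proof of a theorem of Bauermeister: a manifold of dimension at least $3$ which carries a globally hyperbolic strongly refocusing metric also carries a globally hyperbolic metric which is Legendrian refocusing but not strongly refocusing. The original proof applies the Sard--Smale theorem to Banach manifolds of metrics. Ours uses one explicit perturbation with compact support. It keeps every lightray through a given point and changes the redshift along some of them. This isolates a pair of points with the same sky, and the required spacetime is an open set which contains one of the two points and has the other on its boundary.
\end{abstract}

\end{frontmatter}

\section{Introduction}

All manifolds and metrics below are smooth. A spacetime is a connected, time-oriented Lorentzian manifold of signature $(+,\dots,+,-)$. A \textit{lightray} is an inextendible, future-directed null geodesic, taken without its parametrization. The \textit{sky} of a point $p$ is the set $\sky_p$ of lightrays through $p$.

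\begin{defin}[strong refocusing, refocusing]
A globally hyperbolic spacetime is \textit{strongly refocusing} if $\sky_p\subseteq\sky_q$ for two distinct points $p$ and $q$. It is \textit{refocusing} if it contains a point $p$ and a sequence $(q_n)$ not accumulating at $p$ such that each neighborhood of $p$ is met, for all large $n$, by all lightrays through $q_n$.
\end{defin}

The second notion is Low's \cite{Low2006}, and the constant sequence $q_n=q$ shows that it follows from the first. Chernov, Kinlaw, and Sadykov asked about the converse.

\begin{question}[\cite{CKS2010}]\label{quest:CKS}
Can a globally hyperbolic spacetime be refocusing without being strongly refocusing?
\end{question}

Kinlaw observed that one can cut off the point $q$ and keep a sequence converging to it.

\begin{example}[\cite{Kinlaw2011}]\label{ex:Kinlaw}
In the Einstein cylinder $S^2\times\R$, the points $p=(x,0)$ and $q=(-x,\pi)$ have the same sky. The part $|t|<\pi$ is still refocusing at $p$, although it contains no other point with the sky of $p$. This does not settle Question~\ref{quest:CKS}, because nearby pairs such as $(x,-\delta)$, $(-x,\pi-\delta)$ survive the cut.
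\end{example}

Bauermeister \cite{Bauermeister2026} answered the question, and did so for an intermediate notion which he introduced.

\begin{defin}[Legendrian refocusing]
A globally hyperbolic spacetime is \textit{Legendrian refocusing} if it contains a point $p$ and a sequence $(q_n)$ not accumulating at $p$ such that $\sky_{q_n}\to\sky_p$ in the $\mathcal C^\infty$ topology on Legendrian submanifolds of the space of lightrays.
\end{defin}

This implies refocusing, since the lightrays meeting an open set form an open set. We give a new proof of his main theorem \cite[Theorem~3.17]{Bauermeister2026}.

\begin{result}[Theorem~\ref{thm:main}]
If $(X,g)$ is globally hyperbolic and strongly refocusing and $\dim X\geq 3$, then $X$ carries a globally hyperbolic metric $g'$ which is Legendrian refocusing and not strongly refocusing. The smooth spacelike Cauchy surfaces of $g$ and $g'$ are diffeomorphic.
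\end{result}

The proof in \cite{Bauermeister2026}, which is the only earlier one we know, cuts first and then removes the surviving pairs by a generic perturbation. It needs weighted Banach manifolds of metrics, the stability of global hyperbolicity, a submersion lemma for endpoints of geodesics, the Sard--Smale theorem, and a Baire argument to pass from $\mathcal C^k$ to $\mathcal C^\infty$. We perturb first, by a formula, so that there are no nearby pairs left to survive the cut. Beyond standard causality theory, we use only a first variation, a computation of the Levi-Civita connection along a lightcone, and linear algebra. We do not recover the genericity statement \cite[Theorem~3.12]{Bauermeister2026}, which our argument makes unnecessary here.

\begin{rem}
Several ingredients come from earlier work. Choosing a pair with minimal time difference and cutting at the time of its later point are steps of Bauermeister's proof \cite[Lemmas~3.15 and~3.16]{Bauermeister2026}, the second going back to Example~\ref{ex:Kinlaw}. He also prescribes lightrays by making a given hypersurface null, for a different purpose \cite[Lemma~4.1]{Bauermeister2026}. The first variation identity in Lemma~\ref{lem:linear} is classical; see Chernov and Nemirovski \cite{CN2018} for its history and its relation to redshift. As a condition for sharp imaging of nearby points, it is a spacetime form of the conditions of Abbe and Herschel in optics \cite[Section~4.5]{BornWolf}. Our contribution is to violate this condition by an explicit perturbation and to deduce the theorem from that.
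\end{rem}

Section~\ref{sec:prelim} collects the standard facts we use. Section~\ref{sec:proof} contains the construction, the proof of the theorem, and an explicit example.

\section{Preliminaries}\label{sec:prelim}

A spacetime is globally hyperbolic exactly when it has a Cauchy surface. Bernal and S\'anchez \cite{BS2003,BS2005} showed that it is then diffeomorphic to $M\times\R$ for each smooth spacelike Cauchy surface $M$, and that it can be written as $(M\times\R,\,h_t-\beta\,dt^2)$, where the $h_t$ are Riemannian metrics, $\beta$ is a positive function, and all slices $M\times\{t\}$ are Cauchy surfaces. Lightrays and causal relations are conformally invariant, so we may divide by $\beta$ and assume
\begin{equation}\label{eq:split}
X=M\times\R,\qquad g=h_t-dt^2 .
\end{equation}

Write $C^+(p)$ for the union of the future-directed null geodesics starting at $p$. The following hold in every globally hyperbolic spacetime; see \cite[Chapter~6]{HawkingEllis} and \cite[Proposition~10.46 and Chapter~14]{ONeill}.
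\begin{itemize}
\item[(C1)] The relation $z\in J^+(p)$ is closed in $X\times X$, and $J^+(p)$ meets each Cauchy surface in a compact set.
\item[(C2)] The set $I^+(p)$ is open. It contains the endpoint of every piecewise smooth future-directed causal curve from $p$ which is not a reparametrized null geodesic.
\end{itemize}
In particular $\partial J^+(p)\subseteq C^+(p)\subseteq J^+(p)$.

Recording where and in which direction a lightray crosses a smooth spacelike Cauchy surface $M$ identifies the space of lightrays with the contact manifold $ST^*M$ \cite{Low2006}. The geodesic flow embeds the sphere of future null directions at a point $z$ as the Legendrian submanifold $\sky_z$, and this embedding depends smoothly on $z$. Since skies are embedded spheres of equal dimension, $\sky_p\subseteq\sky_q$ implies $\sky_p=\sky_q$ \cite[Proposition~3.3]{Kinlaw2011}.

\begin{defin}[pair]
We call $(p,q)$ a \textit{$g$-pair} if $\sky_p=\sky_q$ in $(X,g)$ and $t(p)<t(q)$. A subset of $X$ \textit{contains} the pair if it contains both points.
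\end{defin}

Thus $(X,g)$ is strongly refocusing if and only if there is a $g$-pair. The compactness statement in the next lemma is a special case of a theorem of Low \cite{Low2006}.

\begin{lem}\label{lem:slice}
If $(p,q)$ is a $g$-pair, then $M\times\{t(q)\}\subseteq J^+(p)$, and $M$ is compact.
\end{lem}
\begin{proof}
Suppose that $z\in\partial J^+(p)$ and $t(z)>t(q)$. Then $z$ lies beyond $q$ on a lightray through $p$. Travelling from $p$ to $q$ along a different lightray and then on to $z$ gives a causal curve with a corner. So $z\in I^+(p)$ by (C2), a contradiction. Hence $J^+(p)$ has no boundary point in the connected set $\{t>t(q)\}$. It meets this set, so it contains it. Both claims now follow from (C1).
\end{proof}

\section{Isolating a pair gives refocusing without strong refocusing}\label{sec:proof}

The plan is as follows. If other pairs accumulate at a pair $(p,q)$, their direction of approach solves a linear system with one equation for each lightray through $p$. We change the affine parametrization of some of these lightrays so that the system has only the zero solution. If $(p,q)$ has minimal time difference and the change is small, then no other pair lies in or near $J^+(p)\cap\{t\leq t(q)\}$. We enlarge this set slightly to the past and remove its top slice.

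Throughout the section, $(X,g)$ is globally hyperbolic, strongly refocusing, of dimension at least $3$, and written as in \eqref{eq:split}. By Lemma~\ref{lem:slice}, $M$ is compact. Given a smooth function $\phi$ on $X$, put
\begin{equation}\label{eq:family}
g_\eps\coloneqq h_t-e^{\eps\phi}\,dt^2,\qquad \eps\in\R .
\end{equation}
A $g_\eps$-causal curve parametrized by $t$ has bounded speed on bounded time intervals, measured with any Riemannian metric on $X$. It therefore has a limit at each finite end of its parameter interval. It follows that the slices are Cauchy surfaces for every $g_\eps$.

\subsection{Nearby pairs solve a linear system}

Let $V$ be a nowhere vanishing vectorfield on an open subset of $M$. For $z\in X$ lying over a point $x$ of that subset, take the $g_\eps$-lightray through $z$ whose tangent at $z$ has a positive multiple of $V(x)$ as its $M$-component. Let $F_V(\eps,z,\tau)$ be the point of this lightray with $t=\tau$. The map $F_V$ is smooth, because geodesics depend smoothly on parameters and initial data and lightrays are transverse to the slices. Two points with $t(z)<t(z')$ form a $g_\eps$-pair if and only if
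\begin{equation}\label{eq:pair}
F_V(\eps,z,t(z'))=z'\quad\text{for all }V.
\end{equation}
Differences of nearby points are taken in a chart.

\begin{lem}\label{lem:closed}
Let $\eps_n\to\eps$, and let $(p_n,q_n)$ be $g_{\eps_n}$-pairs converging to $(p,q)\in X\times X$. Then $(p,q)$ is a $g_\eps$-pair.
\end{lem}
\begin{proof}
Equation \eqref{eq:pair} passes to the limit, so we only need to exclude $t(p)=t(q)$. In that case it gives $p=q$, and for every $V$
\[
\frac{q_n-p_n}{t(q_n)-t(p_n)}
=\frac{F_V(\eps_n,p_n,t(q_n))-F_V(\eps_n,p_n,t(p_n))}{t(q_n)-t(p_n)}
\longrightarrow \partial_\tau F_V(\eps,p,t(p)).
\]
The left side does not depend on $V$, but the limits for $V$ and $-V$ differ.
\end{proof}

\begin{defin}
For a $g_\eps$-pair $(p,q)$, let $E_\eps(p,q)$ be the vector space of all $(a,b)\in T_pX\oplus T_qX$ such that
\begin{equation}\label{eq:linear}
g_\eps(a,\gamma'(0))=g_\eps(b,\gamma'(1))
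\end{equation}
for every affinely parametrized $g_\eps$-null geodesic $\gamma:[0,1]\to X$ from $p$ to $q$.
\end{defin}

\begin{lem}\label{lem:linear}
Suppose that $(p,q)$ is a pair for all the metrics \eqref{eq:family}. Let $\eps_n\to\eps$, and let $(p_n,q_n)\neq(p,q)$ be $g_{\eps_n}$-pairs converging to $(p,q)$. In any charts at $p$ and $q$, set $r_n=|(p_n-p,\,q_n-q)|$. Then a subsequence of $(p_n-p,\,q_n-q)/r_n$ converges to a nonzero element of $E_\eps(p,q)$.
\end{lem}
\begin{proof}
Pass to a subsequence along which these unit vectors converge, and call the limit $(a,b)$. Given $\gamma$ as in \eqref{eq:linear}, choose $V$ so that $F_V(\eps,p,\cdot)$ is the lightray containing $\gamma$. Both $(p_n,q_n)$ and $(p,q)$ are $g_{\eps_n}$-pairs, so
\[
q_n-q=F_V(\eps_n,p_n,t(q_n))-F_V(\eps_n,p,t(q)).
\]
The first argument is the same in both terms. Dividing by $r_n$ and taking the limit therefore gives
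\begin{equation}\label{eq:b}
b=(dF_V)_{(\eps,p,t(q))}\big(0,\,a,\,dt(b)\big).
\end{equation}
Take a curve $z(\lambda)$ with $z(0)=p$ and $z'(0)=a$. For small $|\lambda|$, let $\gamma_\lambda:[0,1]\to X$ be the affinely parametrized segment of $F_V(\eps,z(\lambda),\cdot)$ which starts at $z(\lambda)$ and ends at time $t(q)+\lambda\,dt(b)$. This is a smooth variation of $\gamma$, and by \eqref{eq:b} its endpoints have initial velocities $a$ and $b$. All $\gamma_\lambda$ are null, so the first variation formula for the energy gives
\[
0=\frac{d}{d\lambda}\Big|_{\lambda=0}\,\frac12\int_0^1 g_\eps(\gamma_\lambda',\gamma_\lambda')\,ds
=g_\eps(b,\gamma'(1))-g_\eps(a,\gamma'(0)).\qedhere
\]
\end{proof}

\subsection{One bump function removes all nonzero solutions}

\begin{lem}\label{lem:bump}
For every $g$-pair $(p,q)$ there is a smooth function $\phi$ with compact support such that
\begin{itemize}
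\item[(i)] all the metrics $g_\eps$ have the same lightrays through $p$, so $(p,q)$ is a pair for each of them;
\item[(ii)] $E_\eps(p,q)=0$ for every $\eps\neq0$.
\end{itemize}
\end{lem}
\begin{proof}
Let $S$ be the set of null vectors $v\in T_pX$ with $dt(v)=1$. It is a round sphere of dimension $\dim X-2\geq1$ in the affine hyperplane $dt=1$. Hence $S$ is infinite, and each of its nonempty open subsets spans $T_pX$. For $v\in S$, let $\gamma_v$ be the maximal $g$-geodesic with $\gamma_v'(0)=v$, and let $\hat v$ be its velocity at $q$. Since $\sky_p=\sky_q$, the vectors $\hat v$ represent all future null directions at $q$.

The linear equations
\begin{equation}\label{eq:system}
g(a,v)=g(b,\hat v),\qquad v\in S,
\end{equation}
have their unknown $(a,b)$ in a finite-dimensional space. So finitely many of them, say those for $v_1,\dots,v_m$, imply all the others. Fix $v_0\in S\setminus\{v_1,\dots,v_m\}$.

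\smallskip
\textit{The function $\phi$.} Let $U=\exp_p(\tilde U)$ be a normal neighborhood of $p$, and define $u:U\to\R$ by $u(\exp_p w)=g(w,w)$ for $w\in\tilde U$. Choose $s_0>0$ with $s_0S\subseteq\tilde U$. Then choose $\tau_0\in(t(p),t(q))$ with $\tau_0<t(\gamma_v(s_0))$ for all $v\in S$, and put
\[
W=U\cap\{t(p)<t<\tau_0\}.
\]
As $t$ increases along lightrays, $\gamma_v(s)\in W$ forces $0<s<s_0$. Thus the $\gamma_v$ are pairwise disjoint in $W$. Along them we have $u=0$ in $W$, and $\grad_g u=2s\,\gamma_v'(s)$ by the Gauss lemma. Choose a smooth function $\chi\geq0$ with compact support in $W$ which is positive at some point of $\gamma_{v_0}$ and vanishes on the closed set formed by $\gamma_{v_1},\dots,\gamma_{v_m}$. Set $\phi=\chi u$, extended by zero. Along the whole of each $\gamma_v$,
\begin{equation}\label{eq:phi}
\phi=0,\qquad \grad_g\phi=2s\chi\,\gamma_v'(s).
\end{equation}

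\smallskip
\textit{Proof of} (i). Let $\nabla$ and $\nabla^\eps$ be the Levi-Civita connections of $g$ and $g_\eps$. The Koszul formula gives
\[
2g_\eps(\nabla^\eps_YY-\nabla_YY,Z)=2(\nabla_Yg_\eps)(Y,Z)-(\nabla_Zg_\eps)(Y,Y).
\]
Where $\phi=0$ we have $g_\eps=g$ and $\nabla g_\eps=-\eps\,d\phi\otimes dt^2$. For $Y=\gamma_v'$ we also have $d\phi(Y)=0$, so the right side equals $\eps\,dt(Y)^2\,d\phi(Z)$. By \eqref{eq:phi},
\begin{equation}\label{eq:kappa}
\nabla^\eps_{\gamma_v'}\gamma_v'=\eps\,\kappa_v\,\gamma_v',
\qquad \kappa_v(s)\coloneqq s\,\chi(\gamma_v(s))\,dt(\gamma_v'(s))^2\geq0 .
\end{equation}
So each $\gamma_v$ is a reparametrized $g_\eps$-null geodesic. Since $g_\eps=g$ at $p$, these are all the $g_\eps$-lightrays through $p$.

\smallskip
\textit{Proof of} (ii). By \eqref{eq:kappa}, the field $\exp\big(-\eps\int_0^s\kappa_v\big)\,\gamma_v'(s)$ is $\nabla^\eps$-parallel. Hence the $g_\eps$-geodesic with initial velocity $v$ reaches $q$ with velocity $e^{-\eps f(v)}\hat v$, where $f(v)=\int_0^{s_0}\kappa_v$. The function $f$ is continuous, vanishes at $v_1,\dots,v_m$, and is positive at $v_0$. As $g_\eps=g$ at $p$ and $q$, any $(a,b)\in E_\eps(p,q)$ satisfies
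\begin{equation}\label{eq:shifted}
g(a,v)=e^{-\eps f(v)}g(b,\hat v),\qquad v\in S.
\end{equation}
In particular it satisfies \eqref{eq:system} for $v_1,\dots,v_m$, and therefore for all $v$. If $\eps\neq0$, comparing \eqref{eq:system} with \eqref{eq:shifted} shows that $g(a,v)=0$ on the nonempty open set $\{f>0\}\subseteq S$. Thus $a=0$. Then $b$ is orthogonal to all null vectors at $q$, so $b=0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}[Bauermeister]\label{thm:main}
If $(X,g)$ is globally hyperbolic and strongly refocusing and $\dim X\geq 3$, then $X$ carries a globally hyperbolic metric $g'$ which is Legendrian refocusing, and hence refocusing, but not strongly refocusing. The smooth spacelike Cauchy surfaces of $g$ and $g'$ are diffeomorphic.
\end{thm}

\begin{proof}
\textit{Step 1: the pair.} Fix a slab $M\times[\tau_1,\tau_2]$ containing a $g$-pair. By Lemma~\ref{lem:closed} with $\eps_n=0$, the $g$-pairs in this slab form a compact set. Among them choose $(p,q)$ minimizing $t(q)-t(p)$, and consider the compact set
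\[
D=J^+_g(p)\cap\{t\leq t(q)\}.
\]
By minimality, a $g$-pair $(p',q')$ in $D$ has $t(p')=t(p)$ and $t(q')=t(q)$. The first equality gives $p'=p$, and the second then gives $q'=q$. So $(p,q)$ is the only $g$-pair in $D$. Let $\phi$ be the function which Lemma~\ref{lem:bump} provides for this pair.

\smallskip
\textit{Step 2: the metric.} We claim that, for all small $\eps>0$, $(p,q)$ is the only $g_\eps$-pair in $D$. Otherwise there are $\eps_n\to0$ and $g_{\eps_n}$-pairs $(p_n,q_n)\neq(p,q)$ in $D$. By compactness, Lemma~\ref{lem:closed}, and Step~1, they converge to $(p,q)$. Apply Lemma~\ref{lem:linear}, with $g$-normal coordinates at $p$, to get a nonzero $(a,b)\in E_0(p,q)$.

For large $n$, the $g$-causal curves from $p$ to $p_n$ stay in a convex neighborhood of $p$. So $\exp_p^{-1}(p_n)$ is future causal or zero, and the same is true of $a$. By \eqref{eq:linear}, $g(b,w)\leq0$ for all future null vectors $w$ at $q$, which means that $b$ is future causal or zero as well. But $t(q_n)\leq t(q)$ gives $dt(b)\leq0$. Hence $b=0$, and then \eqref{eq:linear} gives $a=0$. This contradiction proves the claim.

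Fix such an $\eps>0$. From now on all causal notions refer to $g_\eps$. This does not change $J^+(p)$. Indeed, for either metric $J^+(p)$ is closed, lies in $\{t\geq t(p)\}$, and is preserved by the forward flow of $\partial_t$. Its lowest point on a line $\{x\}\times\R$ is a boundary point, and so lies in $C^+(p)$. Thus $J^+(p)$ is the set swept out by $C^+(p)$ under that flow, and $C^+(p)$ is the same for both metrics by Lemma~\ref{lem:bump}(i).

\smallskip
\textit{Step 3: the open set.} Let $p^-_n$ and $q^-_n$ be the points obtained from $p$ and $q$ by decreasing $t$ by $1/n$, and put
\[
X_n=I^+(p_n^-)\cap\{t<t(q)\}.
\]
Suppose that every $X_n$ contains a $g_\eps$-pair $(p_n,q_n)$. These lie in a compact slab, so a subsequence converges. Both limit points lie in $D$ by (C1), so the limit is $(p,q)$ by Lemma~\ref{lem:closed} and Step~2. Since $q_n\neq q$, Lemma~\ref{lem:linear} with $\eps_n=\eps$ gives $E_\eps(p,q)\neq0$. This contradicts Lemma~\ref{lem:bump}(ii).

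Hence some $X'=X_N$ contains no $g_\eps$-pair. Two points with the same sky in $X'$ have the same sky in $X$, so $(X',g_\eps)$ is not strongly refocusing.

\smallskip
\textit{Step 4: the remaining properties.} By Lemma~\ref{lem:slice}, the compact slice $M\times\{t(q)\}$ lies in $J^+(p)$, and so in the open set $I^+(p_N^-)$. Therefore $X'\supseteq M\times[\tau,t(q))$ for some $\tau<t(q)$. An inextendible causal curve of $X'$, parametrized by $t$, has a bounded parameter interval. It thus has two endpoints in $X$, and neither lies in $X'$. The future endpoint lies in $I^+(p_N^-)$, so its time is $t(q)$. The past endpoint is not in $M\times[\tau,t(q))$, so its time is less than $\tau$. The curve therefore crosses $M\times\{\tau\}$ exactly once. This shows that $(X',g_\eps)$ is connected and globally hyperbolic, with Cauchy surface $M\times\{\tau\}$.

The spaces of lightrays of $(X',g_\eps)$ and $(X,g_\eps)$ are both identified with $ST^*(M\times\{\tau\})$, and a point of $X'$ has the same sky in both. The set $X'$ contains $p$ and, for large $n$, the points $q_n^-$. These converge in $X$ to $q\neq p$, so they do not accumulate at $p$, and
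\[
\sky_{q_n^-}\longrightarrow\sky_q=\sky_p\quad\text{in the $\mathcal C^\infty$ topology.}
\]
So $(X',g_\eps)$ is Legendrian refocusing. Finally, $X'$ is diffeomorphic to $M\times\R=X$ because $M\times\{\tau\}$ is a smooth spacelike Cauchy surface of it. Let $g'$ be the pullback of $g_\eps$ under a diffeomorphism $X\to X'$.
\end{proof}

Applied to the Einstein cylinder, the proof turns Example~\ref{ex:Kinlaw} into an explicit answer to Question~\ref{quest:CKS}.

\begin{example}
Let $h$ be the unit round metric on $S^k$, $k\geq2$, and let $r$ be the distance from a point $x\in S^k$. For $g=h-dt^2$, the pair $p=(x,0)$, $q=(-x,\pi)$ has minimal time difference, and $u=r^2-t^2$. The map $v\mapsto\hat v$ is the restriction of a linear map, so any basis of $T_pX$ contained in $S$ serves as $v_1,\dots,v_m$. Let $\chi\geq0$ be a bump function which is positive at a point with $r=t=1$ and is supported in a small ball around it. For small $\eps>0$, and then for small $\delta>0$, the metric
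\[
h-e^{\eps\chi\cdot(r^2-t^2)}\,dt^2
\qquad\text{on}\qquad
I^+\big((x,-\delta)\big)\cap\{t<\pi\}
\]
is globally hyperbolic and Legendrian refocusing, but not strongly refocusing. Here $I^+$ refers to the displayed metric on $S^k\times\R$.
\end{example}

\section*{Declaration of generative AI and AI-assisted technologies}
The argument and the text of this paper were produced by an AI system.

\end{document}
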